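\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ihat}{{\widehat{I}}}
\newcommand{\Itil}{{\widetilde{I}}}
\newcommand{\Treg}{T_h^{\mathrm{reg}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Shortest vectors and periodic Auslander--Reiten quivers]{Shortest
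Vectors and Periodic Auslander--Reiten Quivers in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A simply-laced root system can be recovered from its root lattice: the roots
are the shortest nonzero vectors. Kirillov and Thind \cite{KT} found a way to
list these vectors. They showed that a Coxeter element identifies the roots
with the vertices of the periodic Auslander--Reiten quiver $\Ihat$ of the
Dynkin diagram $I$, and that the lattice and its inner product can be built
from this quiver. Thus the vertices of $\Ihat$ are exactly the shortest
vectors of the lattice defined by $\Ihat$.

Dynkin diagrams are the McKay graphs of $SU(2)$ at a finite level. Ocneanu
\cite{Oc} observed that the quiver and the inner product make sense for a
McKay graph of any compact simple group $G$ at level $k$. The vertices then
become vectors of norm $|W|$, called \emph{higher roots}. As far as we know,
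whether these are the shortest vectors has been examined only in examples.
Coquereaux \cite{Co1,Co2} computed the lattices of $SU(3)$ at low levels. The
answer was positive for the graphs $\A_k$ he considered, which are the analogs
of the diagrams of type $A$. It was negative for the graph $\mathcal D_3$, so
there is no such theorem for all graphs.

In this paper, we prove that the theorem of \cite{KT} extends to the graph
$\A_k$ of $SU(n)$ for {\bf all $n$ and all $k$}. The lattice has minimal norm
$n!$, and its shortest vectors are, up to sign, exactly the vertices of
$\Ihat$.

We also treat the graph $\A_k$ of an arbitrary group $G$. Its lattice has
analogs of the Coxeter plane, indexed by $W$, and we call a vector
nondegenerate if it has nonzero projection to each of them. At every level,
such a vector has norm at least $|W|$. If $G$ is simply-laced, the shortest
nondegenerate vectors are exactly the higher roots and their negatives, and
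the word ``nondegenerate'' can be dropped when $k+h^\vee$ has no small prime
factors. These results are collected in Theorem~\ref{t:main}.

Finally, we show that the minimal norm is $|W|$ for all symplectic groups, but
that for $Sp(2)$ it is also attained by other vectors. For $G$ of type $D$ or
$E$ at the remaining levels, we do not know whether a nonzero degenerate
vector can have norm at most $|W|$.

The construction in Sections~\ref{s:quiver} and~\ref{s:lattice} is Ocneanu's,
and so are the formulas for the rank and for the norm of a higher root (see
\cite{Co1}). We include proofs because we need it in the form used in
\cite{KT}. The new results are in Sections~\ref{s:alcove}--\ref{s:degenerate}.

The following notation is fixed for the whole paper:

$G$---a compact, simple, simply connected Lie group of rank $r$

$W$---its Weyl group, with simple reflections $s_j$ and longest element $w_0$

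$E$---the real span of the roots of $G$, with inner product $\la\cdot\mu$
such that $\al\cdot\al=2$ for long roots

$\al_j$, $\om_j$, $\rho$---simple roots, fundamental weights, the Weyl vector

$Q$, $P$, $Q^\vee$, $P^\vee$---the root, weight, coroot and coweight lattices
in $E$

$k\ge0$---the level; $h=k+h^\vee$, where $h^\vee$ is the dual Coxeter number

\section{Motivation: the case of $SU(2)$}

This section recalls the result to be generalized. It is not used in the
proofs.

Let $I$ be a simply-laced Dynkin diagram with Coxeter number $h$, adjacency
matrix $(n_{ij})$ and bipartition $p\colon I\to\Z_2$. Let $\Ihat$ be the set
of $(i,n)\in I\times\Z_{2h}$ with $p(i)+n$ even, and let $\La$ be the quotient
of $\Z^{\Ihat}$ by the mesh relations
\begin{equation}\label{e:mesh2}
(i,n-1)+(i,n+1)=\sum_j n_{ij}\,(j,n).
\end{equation}
It has an Euler form, determined by $\langle(i,n),(j,n)\rangle=\delta_{ij}$
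and $\langle(i,n),(j,n+1)\rangle=n_{ij}$.

\begin{thm}[{\cite[Theorems 5.4, 5.5, 6.1, 7.5]{KT}}]
With the symmetrized Euler form, $\La$ is the root lattice of type $I$. The
map $\Ihat\to\La$ is a bijection onto the set of roots, and the shift
$(i,n)\mapsto(i,n+2)$ is a Coxeter element.
\end{thm}

In type $A_{h-1}$, the lattice is the ideal generated by $1-X$ in
$\Z[X]/(X^h-1)$, and its shortest vectors are the binomials $X^a-X^b$. For
general $G$, we will obtain the ideal generated by the Weyl denominator in the
group ring of $Q/hQ^\vee$, and the binomials will become shifted Weyl
numerators. In $\Z[Q]$, a nonzero multiple of the Weyl denominator has at
least $|W|$ terms, as one sees from its Newton polytope. The difficulty is
that the finite group $Q/hQ^\vee$ has no convex hulls, and terms can cancel
after wrapping around.

\section{Preliminaries}

Let $T=\Hom(P,\CC^*)$. We write $t^\la$ for the value of $t$ at $\la$, and
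view elements of $\CC[P]$ as functions on $T$. For $\xi\in E\otimes\CC$,
define $t_\xi\in T$ by $t_\xi^\la=\exp(2\pi\sqrt{-1}\,\xi\cdot\la/h)$. This
identifies $T$ with $(E\otimes\CC)/hQ^\vee$. The subgroup
$T_h=\{t_\xi\mid\xi\in P\}$ is the character group of $P/hQ^\vee$. Note that
$Q^\vee\subset Q$ and $P^\vee\subset P$.

Let $f\mapsto\bar f$ be the involution $e^\la\mapsto e^{-\la}$ of $\Z[P]$. Put
$\Alt(f)=\sum_w\sgn(w)\,wf$ and
$$
\chi(f)=\frac{\Alt(e^\rho f)}{\Alt(e^\rho)},\qquad
\chi_\la=\chi(e^\la),\qquad
\Delta=e^{-\rho}\Alt(e^\rho)=\prod_{\al>0}(1-e^{-\al}).
$$
Let $P_k$ be the set of dominant weights of level at most $k$, and let
$\Treg$ be the set of $t\in T_h$ with $\Delta(t)\neq0$. The \emph{fusion ring}
$V$ is the image of $\Z[P]^W$ in the ring of functions on $\Treg$. We use the
following standard facts (see \cite{Be} and \cite[Chapter 13]{Ka}).

\begin{enumerate}
\item[(F1)] A point of $T_h$ lies in $\Treg$ iff its stabilizer in $W$ is
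trivial. The points $t_{\mu+\rho}$, $\mu\in P_k$, represent the $W$-orbits in
$\Treg$.
\item[(F2)] The $\chi_\mu$, $\mu\in P_k$, form a basis of $V$ with nonnegative
structure constants, and $\chi_\mu(t_\rho)>0$. For any $\la\in P$, the image
of $\chi_\la$ in $V$ is $0$ or $\pm\chi_\mu$ with $\mu\in P_k\cap(\la+Q)$.
\item[(F3)] This basis is orthonormal for the measure
$|\Delta(t)|^2/(|W|\,|T_h|)$ on $\Treg$.
\end{enumerate}

A weight is \emph{singular} if it is orthogonal to some root, and
\emph{regular} otherwise. Every regular weight has the form $w(\rho+\pi)$ with
$\pi$ dominant.

\begin{lemma}\label{l:nearest}
Let $\mu\in P$ be such that $\rho-\mu$ is dominant and $\mu\cdot\om_l\ge0$ for
all $l$. If $\nu\in P$ and $\rho-\mu+\nu$ is regular, then $|\nu|\ge|\mu|$. In
case of equality, $\nu=v\mu$ for some $v\in W$ fixing $\rho-\mu$.
\end{lemma}
\begin{proof}
Write $\rho-\mu+\nu=v(\rho+\pi)$ with $\pi$ dominant. Then
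$$
|\nu|^2=|\rho+\pi-v^{-1}(\rho-\mu)|^2\ge|\mu+\pi|^2\ge|\mu|^2+|\pi|^2 .
$$
Since $\rho+\pi$ is strictly dominant, the first inequality is strict unless
$v$ fixes $\rho-\mu$. If $|\nu|=|\mu|$, then also $\pi=0$, so $\nu=v\mu$.
\end{proof}

For a set $J$ of indices, let $\om_J=\sum_{j\in J}\om_j$. For $w\in W$, put
$$
J(w)=\{j\mid w\al_j>0\},\qquad a_w=w\om_{J(w)},\qquad b_w=w\rho-a_w .
$$
Order $W$ by increasing $|a_w|$, breaking ties by decreasing $a_w\cdot\rho$
and then arbitrarily. The next lemma is due to Hulsurkar \cite{Hu} and
Steinberg \cite{St}.

\begin{lemma}\label{l:triangular}
\begin{enumerate}
\item The weight $\nu+b_v$ is singular if $|\nu|<|a_v|$, and also if $\nu=a_w$
with $w$ preceding $v$.
\item The ring $\Z[P]$ is free of rank $|W|$ over $\Z[P]^W$, and the pairing
$\chi(ff')$ is perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $J=J(v)$ and suppose that $\nu+b_v$ is regular.
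Lemma~\ref{l:nearest} with $\mu=\om_J$ gives $|\nu|\ge|a_v|$. In case of
equality, $\nu\in vW_J\om_J$, so $a_v-\nu$ is a nonnegative combination of the
positive roots $v\al_j$, $j\in J$. Then either $\nu=a_v$ or
$\nu\cdot\rho<a_v\cdot\rho$. It remains to see that $a_v$ determines $v$. It
determines $J$ and the coset $vW_{J^c}$, and $v$ is the longest element of
this coset.

(2) By (1), the matrix $\chi(e^{a_w+b_v-\rho})$ is triangular with diagonal
entries $\pm1$. Hence the families $e^{a_w}$ and $e^{b_v-\rho}$ are bases of
the extension of fraction fields, which has degree $|W|$. The coordinates of
$f\in\Z[P]$ in one basis are found by pairing with the other and inverting the
matrix, so they lie in $\Z[P]^W$.
\end{proof}

\section{Periodic Auslander--Reiten quiver}\label{s:quiver}

\begin{defi}
A \emph{McKay graph} of $G$ at level $k$ is a finite nonempty set $I$, with a
$V$-module structure on $M=\Z^I$ and a parity function $p\colon I\to P/Q$,
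such that:
\begin{enumerate}
\item for $\mu\in P_k$, the matrix of $\chi_\mu$ is nonnegative, shifts parity
by $\mu$, and has transpose equal to the matrix of $\bar\chi_\mu$;
\item the matrix of $\sum_{\mu\in P_k}\chi_\mu$ is irreducible.
\end{enumerate}
We denote by $(\cdot,\cdot)_I$ the standard inner product on $M$.
\end{defi}

\begin{example}
The \emph{alcove graph} $\A_k$ is given by $I=P_k$, $M=V$, $p(\mu)=\mu$. For
$G=SU(2)$, the McKay graphs are the simply-laced Dynkin diagrams with Coxeter
number $h$, and $\A_k$ is the diagram $A_{k+1}$.
\end{example}

For $\ga\in P^\vee$, put $\eps(\ga)=t_\rho^{h\ga}$. This equals $\pm1$ because
$2\rho\in Q$.

\begin{lemma}\label{l:PF}
\begin{enumerate}
\item There is a vector $d\in\RR^I$ with positive entries such that
$gd=g(t_\rho)d$ for all $g\in V$. It spans the corresponding eigenspace.
\item For $\ga\in P^\vee$, the function $\eps(\ga)e^{h\ga}$ on $\Treg$ lies in
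$V$ and acts on $M$ by a permutation $\sigma_\ga$ of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $d$ be the Perron--Frobenius vector of $\sum\chi_\mu$. Its eigenvalue
is simple, so $V$ acts on $d$ by evaluation at some $t\in\Treg$, and
$\chi_\mu(t)\ge0$ for $\mu\in P_k$. Thus
$\sum_\mu\chi_\mu(t)\chi_\mu(t_\rho)>0$. By the orthogonality relations dual
to (F3), $t\in Wt_\rho$.

(2) Since $w\ga-\ga\in Q^\vee$, the function $e^{h\ga}$ is $W$-invariant on
$T_h$. Therefore it equals $\chi_{h\ga}$ on $\Treg$. By (F2) and evaluation at
$t_\rho$, we have $\eps(\ga)e^{h\ga}=\chi_\mu$ for some $\mu\in P_k$. The same
holds for $-\ga$, and a nonnegative integer matrix with a nonnegative integer
inverse is a permutation matrix.
\end{proof}

For a fundamental weight $\om$, write $\chi_\om=\sum_\nu m_\om(\nu)e^\nu$ and
$\chi_\om i=\sum_jn^\om_{ij}\,j$. Define
$$
\Itil=\{(i,\la)\in I\times P\mid p(i)+\la=0\text{ in }P/Q\},
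$$
with $n_{ij}^\om$ arrows $(j,\la)\to(i,\la+\om)$ for each fundamental weight
$\om\in P_k$. The \emph{periodic Auslander--Reiten quiver} $\Ihat$ is the
quotient of $\Itil$ by the identifications
$$
(i,\la+h\ga)\sim(\sigma_\ga i,\la),\qquad \ga\in P^\vee,\ \eps(\ga)=1 .
$$
The group $Q$ acts on $\Ihat$ by the twists $\tau_\be(i,\la)=(i,\la+\be)$. For
$G=SU(2)$, the identifications reduce to $(i,n+2h)\sim(i,n)$, and we obtain
the quiver of \cite{KT}.

\section{Root lattice and Euler form}\label{s:lattice}

Let $\La$ be the abelian group with generators $[i,\la]$, $(i,\la)\in\Itil$,
and mesh relations
$$
\sum_\nu m_\om(\nu)\,[i,\la+\nu]=\sum_jn_{ij}^\om\,[j,\la],
$$
where $\om$ is fundamental and $(i,\la+\om)\in\Itil$. For $SU(2)$, these are
the relations \eqref{e:mesh2}. Since the $\chi_\om$ generate $\Z[P]^W$, the
group $\La$ is the degree zero part of the $P/Q$-graded module
$$
L=\Z[P]\otimes_{\Z[P]^W}M,\qquad [i,\la]=e^\la\otimes i .
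$$
The vectors $[i,\la]$ are the \emph{higher roots}. We denote their set by $R$
and write $\pm R=R\cup(-R)$. The role of the Coxeter element is played by the
operators $C_\be$ of multiplication by $e^\be$, $\be\in Q$.

Define the \emph{Euler form} and the inner product by
$$
\langle f\otimes m,f'\otimes m'\rangle=(m,\chi(\bar ff')m')_I,\qquad
(x,y)=\langle x,\Delta y\rangle .
$$
The second formula is Ocneanu's inner product. For $SU(2)$, it reads
$(x,y)=\langle x,(1-C^{-1})y\rangle$, as in \cite[Section 7]{KT}. The
\emph{norm} of $x$ is $(x,x)$. For $w\in W$, define $z_w\colon\La\to\CC$ by
\begin{equation}\label{e:z}
z_w(f\otimes m)=f(t_{w\rho})\,(d,m)_I,\qquad\text{so that}\qquad
z_w[i,\la]=d_i\,t_\la^{w\rho}.
\end{equation}

\begin{prop}\label{p:lattice}
\begin{enumerate}
\item The group $\La$ is free of rank $|I|\,|W|/[P:Q]$, and the Euler form on
it is unimodular.
\item The form $(\cdot,\cdot)$ is symmetric and positive definite, and
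$([i,\la],[j,\la])=|W|\delta_{ij}$.
\item For $\ga\in P^\vee$ we have $[i,\la+h\ga]=\eps(\ga)[\sigma_\ga i,\la]$,
and there are no other coincidences among the vectors $\pm[i,\la]$. In
particular, $\Ihat\to R$ is a bijection.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Lemma~\ref{l:triangular}, $L$ is free of rank $|I|\,|W|$ and the Euler
form on $L$ is unimodular. The graded pieces of $L$ are mutually orthogonal,
and are permuted transitively by the operators $e^\la$.

(2) We have $\chi(\Delta f)=\sum_wwf$, so
\begin{equation}\label{e:trace}
(f\otimes m,f'\otimes m')=\Bigl(m,\sum_ww(\bar ff')\,m'\Bigr)_I .
\end{equation}
This gives the last formula. The ring $V$ acts by commuting normal matrices,
so $\CC^I$ has an orthonormal basis $v_l$ with $gv_l=g(t^{(l)})v_l$ for some
$t^{(l)}\in\Treg$. For $m=\sum m_lv_l$, put
$\phi_{l,w}(f\otimes m)=f(wt^{(l)})m_l$. By (F1), these $|I|\,|W|$ functionals
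are independent, so they are coordinates on $L\otimes\CC$. Formula
\eqref{e:trace} becomes
$(x,y)=\sum_{l,w}\overline{\phi_{l,w}(x)}\phi_{l,w}(y)$.

(3) By Lemma~\ref{l:PF}, the two sides of the identity have the same
coordinates $\phi_{l,w}$. Conversely, let $[i,\la]=\pm[j,\mu]$. By
\eqref{e:z}, the number $t_{\la-\mu}^{w\rho}$ does not depend on $w$. Since
$\rho-s_l\rho=\al_l$, we get $\la-\mu=h\ga$ with $\ga\in P^\vee$. Thus
$\eps(\ga)[\sigma_\ga i,\mu]=\pm[j,\mu]$. By (2), $j=\sigma_\ga i$ and the
sign is $\eps(\ga)$.
\end{proof}

\begin{defi}
A vector $x\in\La$ is \emph{nondegenerate} if $z_w(x)\ne0$ for all $w\in W$.
\end{defi}

\begin{remark}
By \eqref{e:z}, higher roots are nondegenerate. The notion depends only on
$\La$ and the operators $C_\be$. Indeed, a functional $z$ satisfying
$zC_\be=t_{w\rho}^\be z$ for all $\be$ has the form
$[i,\la]\mapsto d'_it_\la^{w\rho}$. The mesh relations and Lemma~\ref{l:PF}
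force $d'$ to be proportional to $d$. For $SU(2)$, the map $z_1$ is the
projection to the Coxeter plane.
\end{remark}

\section{The alcove graph}\label{s:alcove}

From now on, $I=\A_k$, and we take $d_\mu=\chi_\mu(t_\rho)$. The following is
our main result.

\begin{thm}\label{t:main}
Let $\La$ be the lattice of the alcove graph of $G$ at level $k\ge0$.
\begin{enumerate}
\item If $G=SU(n)$, then every nonzero $x\in\La$ has $(x,x)\ge n!$, with
equality iff $x\in\pm R$.
\item For any $G$ and any $x\in\La$,
$$
(x,x)\ge\#\{w\in W\mid z_w(x)\ne0\}.
$$
A vector $x$ of norm $|W|$ lies in $\pm R$ iff there are $c\in\CC^*$ and
$u\in T$ with $z_w(x)=cu^{w\rho}$ for all $w$.
\item If $G$ is simply-laced, then $\pm R$ is the set of shortest
nondegenerate vectors of $\La$.
\item If $G$ is simply-laced, there is a constant $N(G)$ such that $\pm R$ is
the set of shortest nonzero vectors of $\La$ whenever all prime factors of $h$
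exceed $N(G)$.
\end{enumerate}
\end{thm}

Part (1) is proved in Section~\ref{s:SU}, parts (2) and (3) in
Section~\ref{s:nondegenerate}, and part (4) in Section~\ref{s:degenerate}.

\begin{cor}
For $G=SU(n)$, the set $R_{\min}$ of shortest nonzero vectors of $\La$ has
$2h^{n-2}\binom hn$ elements. The rule $[i,\la]\mapsto(i,\la)$ defines a
bijection $\Phi\colon R_{\min}\to\Ihat$ for even $n$, and a bijection
$\Phi\colon R_{\min}/\{\pm1\}\to\Ihat$ for odd $n$. In both cases
$\Phi C_\be=\tau_\be\Phi$.
\end{cor}
\begin{proof}
We have $R_{\min}=\pm R$. The character $\eps$ is trivial iff $\rho\in Q$,
that is, iff $n$ is odd. Proposition~\ref{p:lattice}(3) gives the bijections
and shows that $|{\pm R}|=2|I|h^{n-1}/n$. Finally, $|I|=\binom{h-1}{n-1}$.
\end{proof}

For $n=2$, this is the theorem of \cite{KT} in type $A_{h-1}$. For $n=3$, the
number of shortest vectors is $h^2(h-1)(h-2)/3$, in agreement with the cases
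computed in \cite{Co1,Co2}.

All the proofs use the following model of $\La$. Give $\Z[Q/hQ^\vee]$ the
inner product in which the group elements are orthonormal.

\begin{prop}\label{p:model}
The map $f\otimes g\mapsto fg\Delta$ is an isometry of $\La$ onto the ideal
generated by $\Delta$ in $\Z[Q/hQ^\vee]$. It sends $[\mu,\la]$ to
$e^{\la-\rho}\Alt(e^{\mu+\rho})$.
\end{prop}
\begin{proof}
An element of $\Z[P/hQ^\vee]$ is determined by its values on $T_h$, and
$\Delta$ vanishes on $T_h\setminus\Treg$. Hence the map is well defined. By
Parseval's identity, the inner product of $fg\Delta$ and $f'g'\Delta$ is the
average of $\bar ff'\bar gg'|\Delta|^2$ over $T_h$. Here we may replace
$\bar ff'$ by its average over $W$, and then (F3) gives \eqref{e:trace}. The
image is spanned by multiples of $\Delta$ and contains $e^\be\Delta$ for all
$\be\in Q$.
\end{proof}

We identify $\La$ with this ideal. As $x\in\La$ is divisible by $1-e^{\al}$
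for each root $\al$ of $G$, its coefficients have zero sum over every coset of
the subgroup generated by $\al$.

An \emph{exponential sum} is a function on $P$ of the form
$$
F(\la)=\sum_{y\in S}f(y)\,y^\la,
$$
where $S\subset T$ is finite and $f(y)\in\CC^*$. By independence of
characters, $F$ determines $S$ and $f$. We call $|S|$ the number of terms. We
call $F$ an \emph{alternant} if
$F(\la)=c\sum_w\sgn(w)\,u^\la(wt)^\la$, where $c\ne0$, $u,t\in T$, and $t$ has
trivial stabilizer in $W$.

To $x=\sum x_\be e^\be\in\La$ we attach the exponential sum
$$
F_x(\la)=x(t_\la)=\sum_\be x_\be\,t_\be^\la .
$$
It has at most $(x,x)$ terms. It vanishes at every singular weight $\la$,
because $\Delta(t_\la)=0$ there. Moreover,
\begin{equation}\label{e:Fz}
F_x(w\rho)=\Delta(t_{w\rho})z_w(x)
=c_0\sgn(w)\,t_\rho^{-w\rho}z_w(x),\qquad c_0=\Alt(e^\rho)(t_\rho)\ne0 .
\end{equation}

\begin{lemma}\label{l:alternant}
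If $x\in\La$ has norm $|W|$ and $F_x$ is an alternant, then $x\in\pm R$.
\end{lemma}
\begin{proof}
The norm forces $c=\pm1$. Write $u=t_\la$, $t=t_\xi$ with
$\la,\xi\in E\otimes\CC$. Comparing terms gives $\la+w\xi\in Q$ for all $w$.
Hence $\xi-s_j\xi\in Q$ for all $j$, so $\xi\in P$ and $\la\in P$. By (F1), we
may assume that $\xi=\mu+\rho$ with $\mu\in P_k$. Then
$x=\pm e^\la\Alt(e^{\mu+\rho})=\pm[\mu,\la+\rho]$.
\end{proof}

\section{Shortest vectors for $SU(n)$}\label{s:SU}

Let $B$ be an abelian group. For $b\in B$, let $be_i\in B^n$ have $b$ in
position $i$ and $0$ elsewhere. Call a finitely supported function
$f\colon B^n\to\RR$ \emph{balanced} if
$$
\sum_{b\in B}f(y+be_i-be_j)=0\qquad\text{for all $y\in B^n$ and $i\ne j$.}
$$
Signed permutohedra are examples. For $B=\Z$, they were used by Martin and
Wagner \cite{MW} as eigenvectors of simplicial rook graphs. We show that they
are the sparsest examples for every $B$.

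\begin{thm}\label{t:balanced}
The support $S$ of a nonzero balanced function $f$ has at least $n!$ elements.
If $|S|=n!$, then there are $u_1,\dots,u_n\in B$, distinct
$v_1,\dots,v_n\in B$ and $c\ne0$ such that
$$
f(u_1+v_{w(1)},\dots,u_n+v_{w(n)})=c\sgn(w)
$$
for all permutations $w$.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $S_i\subset B$ be
the $i$-th projection of $S$, and put $X=S_1\times\dots\times S_n$ and
$\|f\|^2=\sum f(y)^2$. We claim that
\begin{equation}\label{e:squares}
\sum_{q\in X}\ \sum_{b\ne0}\Bigl(\sum_{i=1}^nf(q+be_i)\Bigr)^2
=\Bigl(\sum_{i=1}^n|S_i|-n^2\Bigr)\|f\|^2 .
\end{equation}
Each $y\in S$ equals $q+be_i$ for exactly $|S_i|-1$ pairs $(q,b)$, so the
square of the $i$-th summand contributes $(|S_i|-1)\|f\|^2$. Now let $i\ne j$.
If both $q+be_i$ and $q+be_j$ lie in $S$, then $q$ automatically lies in $X$.
Therefore the ordered pair $(i,j)$ contributes
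$$
\sum_{y\in S}f(y)\sum_{b\ne0}f(y-be_i+be_j)=-\|f\|^2 .
$$
There are $n(n-1)$ such pairs, and \eqref{e:squares} follows.

Fixing the $i$-th coordinate at an element of $S_i$ gives a nonzero balanced
function of $n-1$ variables, which we call a slice. By induction,
$|S|\ge|S_i|\,(n-1)!$ for each $i$. By \eqref{e:squares}, $\sum|S_i|\ge n^2$.
Hence $|S|\ge n!$.

Assume now that $|S|=n!$. Then $|S_i|=n$ for all $i$, the support of every
slice has $(n-1)!$ elements, and
\begin{equation}\label{e:equality}
\sum_if(q+be_i)=0\qquad\text{for all }q\in X,\ b\ne0 .
\end{equation}
The same conclusions apply to the slices, to their slices, and so on. This has
two consequences for $i\ne j$.

First, for each $a\in S_i$ there is exactly one element
$\varphi_{ij}(a)\in S_j$ such that no $y\in S$ has $y_i=a$ and
$y_j=\varphi_{ij}(a)$. By symmetry, $\varphi_{ij}$ and $\varphi_{ji}$ are
mutually inverse bijections.

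Second, for each $y\in S$ exactly one other point $y^{ij}\in S$ agrees with
$y$ outside the positions $i,j$. Since $f$ is balanced,
\begin{equation}\label{e:partner}
y_i^{ij}+y_j^{ij}=y_i+y_j,\qquad f(y^{ij})=-f(y).
\end{equation}

Fix $y\in S$ and $i$. For $a\in S_i\setminus\{y_i\}$, apply \eqref{e:equality}
with $b=y_i-a$ and $q=y-be_i$. The $i$-th term is nonzero, so $q+be_j\in S$
for some $j\ne i$. This point is $y^{ij}$, and its $i$-th coordinate is $a$.
Thus
\begin{equation}\label{e:exhaust}
S_i=\{y_i\}\cup\{y_i^{ij}\mid j\ne i\}.
\end{equation}
The points $y$ and $y^{il}$, $l\ne i,j$, have $j$-th coordinate $y_j$, so none
of them has $i$-th coordinate $\varphi_{ji}(y_j)$. By \eqref{e:exhaust},
\begin{equation}\label{e:phi}
y^{ij}_i=\varphi_{ji}(y_j).
\end{equation}

Let $a,a'\in S_i$ be distinct. Since $\varphi_{ij}(a')\ne\varphi_{ij}(a)$,
some $y\in S$ has $y_i=a$ and $y_j=\varphi_{ij}(a')$. Then \eqref{e:partner}
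and \eqref{e:phi} give $a'+\varphi_{ij}(a)=a+\varphi_{ij}(a')$. So each
$\varphi_{ij}$ is a translation.

Write $\varphi_{1j}(a)=a+u_j$, $u_1=0$ and $S_1=\{v_1,\dots,v_n\}$. By
\eqref{e:exhaust} and \eqref{e:phi} with $i=1$, for every $y\in S$ the tuple
$y-u$ is a permutation of $(v_1,\dots,v_n)$. All permutations occur because
$|S|=n!$. The passage from $y$ to $y^{ij}$ is then a transposition, and
\eqref{e:partner} gives the signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
For $SU(n)$, the group $Q/hQ$ consists of the tuples in $(\Z/h)^n$ with zero
sum. The coefficients of a nonzero $x\in\La$, extended by zero, form a
balanced function. Hence $(x,x)\ge n!$.

If $(x,x)=n!$, take $u,v$ as in Theorem~\ref{t:balanced} and lift them to
$\Z^n$ so that $\sum_i(u_i+v_i)=0$. If $\la,\xi$ are their orthogonal
projections to $E$, then $u+wv=\la+w\xi$. Thus $F_x$ is an alternant, and
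$x\in\pm R$ by Lemma~\ref{l:alternant}. The converse is
Proposition~\ref{p:lattice}(2).
\end{proof}

\section{Nondegenerate vectors}\label{s:nondegenerate}

In this section, $F(\la)=\sum_{y\in S}f(y)y^\la$ is any exponential sum which
vanishes at all singular weights. We extend $F$ linearly to $\CC[P]$, so that
$F(g)=\sum_{y}f(y)g(y)$. As in Kronecker's classical treatment of linear
recurrences, we bound $|S|$ by the rank of a Hankel matrix.

\begin{prop}\label{p:rank}
We have $|S|\ge\#\{w\mid F(w\rho)\ne0\}$. If both numbers equal $|W|$, then
each of the families $e^{a_w}$ and $e^{b_w}$ restricts to a basis of the space
of functions on $S$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:triangular}, the matrix $F(a_w+b_v)$ is triangular with
diagonal entries $F(w\rho)$. It is the product of the matrix $(y^{a_w})$, the
diagonal matrix $(f(y))$ of size $|S|$, and the matrix $(y^{b_v})$.
\end{proof}

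We study the case of equality in two steps.

\begin{prop}\label{p:rigid}
Suppose that $|S|=|W|$ and $F(w\rho)=c\sgn(w)u^{w\rho}$ for all $w$, where
$c\in\CC^*$ and $u\in T$. Then $F$ is an alternant.
\end{prop}
\begin{proof}
Dividing $F(\la)$ by $cu^\la$, we may assume that $F(w\rho)=\sgn(w)$. The
orbit sums $o_j=\sum_{\nu\in W\om_j}e^\nu$ freely generate $\CC[P]^W$, and so
they define a bijection $T/W\to\CC^r$. Since $F(-\rho)\neq0$, we can choose
$t\in T$ so that the elements $g_j=o_j-o_j(t)$ satisfy
\begin{equation}\label{e:choice}
F(g_je^{-\rho})=0\qquad\text{for all }j .
\end{equation}
Put $F'(\la)=\chi_{\la-\rho}(t)$. This function is anti-invariant under $W$,
agrees with $F$ at singular weights and on $W\rho$, and kills all multiples of
the $g_j$.

We claim that $F=F'$. If not, let $\la$ be a shortest weight at which they
differ. Then $\la=w(\rho+\om_j+\pi)$ for some $w$, $j$ and dominant $\pi$.

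For $v\ne w_0$, we have $b_v\in W\om_K$ for a proper subset $K$ of indices.
All weights occurring in $g_je^{b_v}$ then have length at most
$|\om_K+\om_j|$, and
$$
|\om_K+\om_j|<|\rho+\om_j|\le|\la| .
$$
Hence $F(g_je^{b_v})=F'(g_je^{b_v})=0$. For $v=w_0$, we have $b_v=-\rho$, and
$F(g_je^{b_v})=0$ by \eqref{e:choice}. By Proposition~\ref{p:rank}, the
$e^{b_v}$ span the functions on $S$, so $g_j$ vanishes on $S$.

Consequently, both $F$ and $F'$ kill $g_je^{w(\rho+\pi)}$. As $\rho+\pi$ is
strictly dominant, this element equals $e^\la$ plus terms with shorter
weights. Therefore $F(\la)=F'(\la)$, a contradiction.

Thus $F$ kills all multiples of each $g_j$, which means that $S\subset Wt$.
Since $|S|=|W|$ and $F$ is anti-invariant, $F$ is an alternant.
\end{proof}

\begin{prop}\label{p:phases}
Let $G$ be of type $D_r$, $r\ge4$, or of type $E$. If $|S|=|W|$ and
$F(w\rho)\ne0$ for all $w$, then $F$ is an alternant.
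\end{prop}
\begin{proof}
Put $\kappa(w,j)=-F(w\rho)/F(ws_j\rho)$. We will show that for all $w,j,l$,
\begin{equation}\label{e:kappa}
\kappa(ws_l,j)=\kappa(w,j)\,\kappa(w,l)^{-\al_j\cdot\al_l}.
\end{equation}
This says that the homomorphism $Q\to\CC^*$ given by
$w\al_j\mapsto\kappa(w,j)$ is unchanged when $w$ is replaced by $ws_l$. So it
does not depend on $w$. Extend it to $u\in T$. Since $ws_j\rho=w\rho-w\al_j$,
the number $\sgn(w)u^{-w\rho}F(w\rho)$ is then independent of $w$, and
Proposition~\ref{p:rigid} applies.

The Dynkin diagram of $G$ is a union of three arms. Choose one and number its
vertices $1,\dots,m$, from the end vertex to the branch vertex inclusive. Put
$$
\eta_j=\om_1-\al_1-\dots-\al_{j-1},\qquad 1\le j\le m+1 .
$$
For $j\le m$, we have $\eta_j=\om_j-\om_{j-1}$, where $\om_0=0$. The
reflection $s_j$ interchanges $\eta_j$ and $\eta_{j+1}$ and fixes the other
$\eta_l$.

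For $j\le m$, the weight $\eta_j$ satisfies the hypotheses of
Lemma~\ref{l:nearest}. Indeed, $\rho-\eta_j$ is dominant, with stabilizer
$\{1,s_j\}$. In types $D$ and $E$, every nonzero weight has length at least
$1$. Hence for $2\le l\le m$,
$$
\om_1\cdot\om_l-\om_1\cdot\om_{l-1}=\om_1\cdot\eta_l=|\om_1|^2-1\ge0,
$$
and so $\om_1\cdot\om_l\ge1$ along the arm. The number $\eta_j\cdot\om_l$
equals $\om_1\cdot\om_l-1$ for $l\in\{1,\dots,j-1\}$ and $\om_1\cdot\om_l$ for
all other vertices. It is therefore nonnegative.

Next, we find a relation of small degree on $S$. The weight $\nu_0=w_0\om_1$
is not one of the $a_w$. For if $a_w\in W\om_1$, then $J(w)=\{1\}$, and $a_w$
has positive inner product with the positive root $w\al_1$. By
Proposition~\ref{p:rank}, some element
$$
g=\sum_\nu g_\nu e^\nu=e^{\nu_0}+\sum_wg_{a_w}e^{a_w}
$$
vanishes on $S$. Let $v$ be the last element of $W$ with $g_{a_v}\ne0$. If
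$|a_v|>|\om_1|$, then Lemma~\ref{l:triangular} gives
$0=F(ge^{b_v})=g_{a_v}F(v\rho)$, which is false. So $g$ involves only weights
of length at most $|\om_1|$.

Now apply $F$ to $ge^{w(\rho-\eta_j)}$, where $j\le m$. By
Lemma~\ref{l:nearest}, all but two terms have singular weights, and we get
\begin{equation}\label{e:twoterms}
g_{w\eta_j}F(w\rho)+g_{w\eta_{j+1}}F(ws_j\rho)=0 .
\end{equation}
For $j=1$, this shows that $g_{w\om_1}\ne0$ iff $g_{ws_1\om_1}\ne0$. The other
simple reflections fix $\om_1$, and $g_{\nu_0}=1$. Hence $g_\nu\ne0$ for all
$\nu\in W\om_1$, and \eqref{e:twoterms} becomes
\begin{equation}\label{e:ratio}
\kappa(w,j)=g_{w\eta_{j+1}}/g_{w\eta_j},\qquad 1\le j\le m .
\end{equation}

We can now check \eqref{e:kappa}. For $l=j$, it follows from the definition of
$\kappa$. If $l\ne j$ is not adjacent to $j$, use an arm containing $j$. Then
$s_l$ fixes $\eta_j$ and $\eta_{j+1}=\eta_j-\al_j$, so
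$\kappa(ws_l,j)=\kappa(w,j)$. Finally, any two adjacent vertices are
consecutive vertices $j,j+1$ of some arm, and \eqref{e:ratio} gives
\[
\kappa(ws_{j+1},j)=\kappa(ws_j,j+1)=g_{w\eta_{j+2}}/g_{w\eta_j}
=\kappa(w,j)\,\kappa(w,j+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2) and (3)]
The inequality in (2) follows from Proposition~\ref{p:rank} and \eqref{e:Fz}.
By \eqref{e:z}, each $x\in\pm R$ has $z_w(x)=cu^{w\rho}$ for some $c\neq0$ and
$u$.

Conversely, let $x$ be nondegenerate of norm $|W|$. By
Proposition~\ref{p:rank}, $F_x$ has exactly $|W|$ terms. If
$z_w(x)=cu^{w\rho}$, then $F_x$ is an alternant by \eqref{e:Fz} and
Proposition~\ref{p:rigid}. In types $D$ and $E$, it is an alternant without
this assumption, by Proposition~\ref{p:phases}. In either case,
Lemma~\ref{l:alternant} gives $x\in\pm R$. In type $A$, part (3) follows from
part (1).
\end{proof}

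\section{Degenerate vectors and symplectic groups}\label{s:degenerate}

When $h$ has no small prime factors, a short vector can be lifted to $\Z[Q]$,
where convexity is available. The lifting is the usual rectification argument
of additive number theory (see \cite{BLR}).

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
By part (1), we may assume that $G$ has type $D$ or $E$. Choose $\delta>0$
such that, for every root $\al$, each point of $Q$ within distance $2\delta$
of $\RR\al$ lies in $\Z\al$. By the pigeonhole principle in the torus
$(E/Q)^{|W|}$, there is $N=N(G)$ with the following property. Given at most
$|W|$ points of $E/Q$, multiplication by some integer $m$ with $1\le m\le N$
brings all of them within distance $\delta$ of $0$.

Suppose that all prime factors of $h$ exceed $N$. Let
$x=\sum x_\be e^\be\in\La$ be nonzero with $(x,x)\le|W|$, and let
$\Sigma\subset Q/hQ$ be its support. Choose $m$ for the points $\be/h$,
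$\be\in\Sigma$. Then $m$ is invertible modulo $h$, and each $m\be$ has a
representative $\tilde\be\in Q$ with $|\tilde\be|\le\delta h$.

Two points $\be,\be'\in\Sigma$ differ by a multiple of $\al$ in $Q/hQ$ iff
$\tilde\be-\tilde\be'\in\Z\al$. The ``if'' part holds because $m$ is
invertible. For the converse, write $\tilde\be-\tilde\be'=l\al+h\ga$ with
$l\in\Z$, $\ga\in Q$. Then $\ga$ is within $2\delta$ of $\RR\al$, so
$\ga\in\Z\al$. Consequently, the coefficients of $\sum x_\be e^{\tilde\be}$
have zero sum on every line parallel to a root. For each real $q>0$, the
exponential sum
$$
F(\la)=\sum_{\be\in\Sigma}x_\be\exp(q\,\tilde\be\cdot\la)
$$
therefore vanishes at singular weights.

For $\be\in\Sigma$, let $U_\be$ be the set of $\la\in E$ such that
$\tilde\be\cdot\la>\tilde\be'\cdot\la$ for all other $\be'\in\Sigma$. These
sets are open and convex, and their union is dense. They do not meet the
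walls, since the line through $\tilde\be$ parallel to any root contains
another point $\tilde\be'$. So each nonempty $U_\be$ lies in one chamber. As
$|\Sigma|\le|W|$, it follows that $|\Sigma|=|W|=(x,x)$ and that the $U_\be$
are exactly the chambers. Hence $F(w\rho)\ne0$ for all $w$ once $q$ is large.

By Proposition~\ref{p:phases}, $F$ is an alternant. Taking logarithms of
absolute values, we find $\la,\xi\in E$ such that the points $\tilde\be$ are
the points $\la+w\xi$, with coefficients $\sgn(w)$ up to a common sign.
Multiplying by an integer inverse to $m$ modulo $h$ shows that $F_x$ is an
alternant. By Lemma~\ref{l:alternant}, $x\in\pm R$.
\end{proof}

For the symplectic group $Sp(n)$ of rank $n$, the minimal norm can be found at
every level.

\begin{prop}
If $G=Sp(n)$, every nonzero $x\in\La$ has $(x,x)\ge|W|=2^nn!$.
\end{prop}
\begin{proof}
Here $P=\Z^n$. Let $F$ be any nonzero exponential sum on $\Z^n$. Choose $\la$
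with $F(\la)\ne0$ so that $(|\la_1|,\dots,|\la_n|)$ is lexicographically
minimal. We show by induction on $n$ that $F$ has at least
$\prod_i2|\la_i|$ terms. We may assume that $\la_1\neq0$.

Write $F(a,\mu)=\sum_yF_y(a)y^\mu$, where $a\in\Z$ and $y$ runs over
characters of $\Z^{n-1}$. By induction applied to $F(\la_1,\cdot)$, at least
$\prod_{i>1}2|\la_i|$ of the $F_y$ are nonzero. Each of them vanishes at the
$2|\la_1|-1$ consecutive integers $a$ with $|a|<|\la_1|$. By Vandermonde's
determinant, it has at least $2|\la_1|$ terms. This completes the induction.

For $F=F_x$, the weight $\la$ is regular, so the $|\la_i|$ are distinct and
positive. Their product is at least $n!$.
\end{proof}

The last example shows that parts (3) and (4) of Theorem~\ref{t:main} do not
extend to all non-simply-laced groups.

\begin{example}
Let $G=Sp(2)$ and $k\ge1$, so that $h=k+3\ge4$, $\rho=(2,1)$, and
$$
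\Z[P/hQ^\vee]=\Z[X,Y]/(X^{2h}-1,\,Y^{2h}-1).
$$
In this ring, $(X-X^{-1})(Y-Y^{-1})(X^h-Y^h)=\Alt(XY^{h-1})$, which is a
multiple of $\Delta$. Multiplying by $Y+Y^{-1}$, we see that
$$
x=X^{h+1}(X-X^{-1})(Y^2-Y^{-2})(X^h-Y^h)
$$
lies in $\La$. It has eight terms with coefficients $\pm1$, so it is a
shortest vector. With $\theta=\pi/h$,
$$
|F_x(2,1)|=8\sin^22\theta,\qquad |F_x(1,2)|=8\sin\theta\sin4\theta .
$$
The ratio of the second number to the first is $\cos2\theta/\cos\theta<1$. For
a higher root, $|F_x(w\rho)|$ does not depend on $w$, by \eqref{e:z} and
\eqref{e:Fz}. Hence $x\notin\pm R$. For $k\ge2$, the vector $x$ is
nondegenerate.
\end{example}

\end{document}
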